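\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\del}{\backslash}
\newcommand{\con}{/}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{On gluing matroids with the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid has the half-plane property if its basis polynomial is stable. Choe, Oxley, Sokal, and Wagner showed that this property is preserved by $2$-sums. We settle the corresponding problem for sums of every order: the property is preserved by generalized parallel connection across any modular flat. It follows that both the half-plane property and the weak half-plane property are invariant under $3$-sums and segment-cosegment exchanges, and that their excluded minors are closed under $\Delta\text{-}Y$ exchanges.
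\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\HH$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\HH$. The \emph{basis polynomial} of a matroid $M$ is $b_M=\sum_B x^B$, where $B$ runs over the bases of $M$ and $x^B=\prod_{e\in B}x_e$. If $b_M$ is stable, then $M$ has the \emph{half-plane property}. For example, every graphic matroid has this property, because of the matrix-tree theorem. More generally, a \emph{stable weighting} of $M$ is a stable polynomial $\sum_B c_Bx^B$ in which every $c_B$ is positive. If $M$ has a stable weighting, then it has the \emph{weak half-plane property}.

The systematic study of these properties began with Choe, Oxley, Sokal, and Wagner \cite{COSW04}, who proved the following.

\begin{theorem}\label{thm:COSW}
The class of matroids with the half-plane property contains all uniform matroids and all sixth-roots-of-unity matroids. It is closed under minors, duality, direct sums, parallel connections, and $2$-sums.
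\end{theorem}

This leaves the problem of whether the class is closed under $3$-sums, or under sums of higher order. To our knowledge the problem has remained open even for a single $\Delta\text{-}Y$ exchange.

One can deal with special cases by gluing matrices, when both summands lie in a class whose basis polynomials come from determinants. Examples are the sixth-roots-of-unity matroids and the quaternionic unimodular matroids of Pendavingh and Van Zwam \cite{PZ13}, which have the half-plane property by a theorem of Kummer and Sawall \cite{KS25}. But determinants are not available in general. The V\'amos matroid has the half-plane property \cite{WW09}, and Br\"and\'en \cite{Bra11} showed that no power of its basis polynomial has a definite determinantal representation. Moreover, the work of Sawall and Schweighofer \cite{SS24} and of Kummer and Sawall \cite{KS25} shows that real zero polynomials with a common restriction need not have a common extension.

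Higher sums are defined by means of Brylawski's generalized parallel connection \cite{Bry75}. We call a set $T$ \emph{modular} in a matroid $N$ if
\begin{equation}\label{eq:modular}
r(\cl(X)\cap T)=r(X)+r(T)-r(X\cup T)\qquad\text{for all }X\subseteq E(N).
\end{equation}
Equivalently, $\cl(T)$ is a modular flat, and each element of $\cl(T)-T$ is a loop or is parallel to an element of $T$. We say that $N$ and $M$ \emph{can be glued along $T$} if $E(N)\cap E(M)=T$, $N|T=M|T$, and $T$ is modular in $N$. In this case the generalized parallel connection $P_T(N,M)$ exists. If $r(T)=k-1$, then $P_T(N,M)\del T$ is a \emph{$k$-sum} of $N$ and $M$. This includes $3$-sums of binary matroids and clique-sums of graphs. Our main result solves the problem for every $k$.

\begin{theorem}\label{thm:main}
Suppose that $N$ and $M$ can be glued along $T$. Then $P_T(N,M)$ has the half-plane property if and only if both $N$ and $M$ do. In particular, the half-plane property is preserved by $k$-sums, for every $k$.
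\end{theorem}

Note that $T$ has to be modular in only one of the two matroids. Proposition~\ref{prop:sharp} shows that this hypothesis cannot be dropped, even when $T$ is a triangle.

In an electrical network, the part of the network beyond a clique can be replaced by extra conductances on the edges of that clique. This is Kron reduction \cite{Kro39}, and it amounts to taking a Schur complement. The reason for Theorem~\ref{thm:main} is that the same reduction exists, without any matrix, for all matroids with the half-plane property. We use variables $x$ for $T$, variables $y$ for $E(N)-T$, and variables $z$ for $E(M)-T$.

\begin{theorem}\label{thm:schur}
Suppose that $N$ and $M$ have the half-plane property and can be glued along $T$, and that $N|T$ is simple. For $p\in T$, put
\[
\varphi_p(y)=\frac{1}{b_{N\con T}(y)}\sum_I y^I,
\]
where $I$ runs over the independent sets of $N\del T$ such that $|I|=r(N\con T)+1$, the set $I\cup T$ spans $N$, and $p\in\cl_N(I)$. Then
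\[
b_{P_T(N,M)}(x,y,z)=b_{N\con T}(y)\;b_M(x+\varphi(y),z).
\]
\end{theorem}

When $N=M(K_4)$ and $T$ is a triangle, $\varphi$ is given by the familiar star-triangle expressions $y_iy_j/(y_1+y_2+y_3)$.

Next we turn to weightings. Let $f$ be a stable weighting of $N$. We say that $f$ \emph{restricts to $q$ on $T$} if $q$ is a stable weighting of $N|T$ and the part of $f$ of highest degree in $x$ has the form $q(x)g(y)$. Lemma~\ref{lem:restrict} shows that such a $q$ always exists.

\begin{theorem}\label{thm:weak}
Suppose that $N$ and $M$ can be glued along $T$. If they have stable weightings that restrict to the same polynomial on $T$, then $P_T(N,M)$ has the weak half-plane property. In particular, if $T$ is a triangle, then $P_T(N,M)$ has the weak half-plane property if and only if both $N$ and $M$ do.
\end{theorem}

Oxley, Semple, and Vertigan \cite{OSV00} generalized the $\Delta\text{-}Y$ exchange to the segment-cosegment exchange $\Delta_A$. They showed that it preserves representability over any partial field, and that it takes excluded minors to excluded minors. We obtain the following analogues.

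\begin{theorem}\label{thm:exchange}
Let $\mathcal{C}$ be the class of matroids with the half-plane property, or the class of matroids with the weak half-plane property.
\begin{enumerate}[\upshape(i)]
\item If $A$ is a coindependent set of $M$ such that $M|A\cong U_{2,k}$, where $k\geq3$, then $M\in\mathcal{C}$ if and only if $\Delta_A(M)\in\mathcal{C}$.
\item If $T$ is a triangle of an excluded minor $M$ for $\mathcal{C}$, then $\Delta_T(M)$ is also an excluded minor for $\mathcal{C}$.
\end{enumerate}
\end{theorem}

Our matroid terminology is that of Oxley \cite{oxley11}. A real vector is \emph{positive} if all its coordinates are positive. We regard a vector indexed by $T$ as a vector indexed by any larger set, by appending zeros.

Section~\ref{sec:restrict} shows that certain properties of a direction in $\R^T$ pass from a restriction to the whole polynomial. In Section~\ref{sec:eliminate} we use this to eliminate the elements of $N\del T$ one at a time. Section~\ref{sec:examples} treats the matroids needed for segment-cosegment exchanges and gives two examples that limit possible extensions. The theorems above are deduced in Section~\ref{sec:final}.

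\section{Restricting stable polynomials}\label{sec:restrict}

We begin with some standard facts; see \cite{COSW04,Wag11}. Each of the following operations takes a stable polynomial to one that is stable or zero:
\begin{itemize}
\item differentiating with respect to a variable;
\item setting a variable equal to a real number;
\item translating a variable by a real number, or scaling it by a positive number;
\item taking the part of highest degree in a set of variables.
\end{itemize}
If $f$ is real and stable, $u$ is positive, and $v$ is real, then $t\mapsto f(tu+v)$ has only real roots. Matroids with the weak half-plane property form a class that is closed under minors and duality. We also need the basic theorem on hyperbolic polynomials, in the following special case.

\begin{theorem}[G{\aa}rding \cite{Gar59}]\label{thm:garding}
Let $h$ be a stable weighting of a matroid on $E$. Let $\Lambda(h)$ be the connected component of $\{v\in\R^E: h(v)\neq0\}$ that contains the positive vectors. Then $\Lambda(h)$ is a convex cone, and $h(a+ib)\neq0$ whenever $a\in\R^E$ and $b\in\Lambda(h)$.
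\end{theorem}

The next two lemmas are forms of Br\"and\'en's relations for degenerate quadrangles \cite{Bra07}. We include the short proofs.

\begin{lemma}\label{lem:proportional}
Let $F$ and $F'$ be non-zero polynomials with non-negative coefficients that do not involve the variables $s$ and $s'$. If $sF+s'F'$ is stable, then $F=cF'$ for a positive constant $c$.
\end{lemma}

\begin{proof}
The derivative $F'$ is stable, so $F/F'$ is holomorphic when the remaining variables lie in $\HH$. As $s$ and $s'$ range over $\HH$, the ratio $-s'/s$ takes every value outside $[0,\infty)$. Stability therefore forces $F/F'$ to be real-valued, and hence constant.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $f$ be a stable weighting of $N$.
\begin{enumerate}[\upshape(i)]
\item If $T\subseteq E(N)$, then the part of $f$ of highest degree in $x$ is $q(x)g(y)$, where $q$ and $g$ are stable weightings of $N|T$ and $N\con T$.
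\item If $e$ and $p$ are parallel, then $f$ is obtained from $f|_{x_e=0}$ by replacing $x_p$ with $x_p+cx_e$, for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of highest degree in $x$ is stable. It has the form $\sum_Jy^JF_J(x)$, where $J$ runs over the bases of $N\con T$, and each $F_J$ is a stable weighting of $N|T$. Suppose that $J=K\cup e$ and $J'=K\cup e'$ are distinct bases of $N\con T$. Differentiate with respect to the variables of $K$, and then set all $y$-variables other than $y_e$ and $y_{e'}$ to zero. This shows that $y_eF_J+y_{e'}F_{J'}$ is stable, so $F_J$ and $F_{J'}$ are proportional by Lemma~\ref{lem:proportional}. Any two bases are joined by a sequence of single exchanges, so (i) follows.

For (ii), write $f=F_0+x_eF+x_pF'$, where $F_0$, $F$, and $F'$ involve neither $x_e$ nor $x_p$. Then $x_eF+x_pF'$ is stable, and Lemma~\ref{lem:proportional} applies.
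\end{proof}

The next lemma compares a polynomial with its restriction. It is related to the description of the faces of hyperbolicity cones by Renegar \cite{Ren06}, and to the hyperbolic rank functions used in \cite{Bra11}. Roots are counted with multiplicity.

\begin{lemma}\label{lem:roots}
Let $h$ be a stable weighting of $M$ that restricts to $q$ on $T$. Let $u=(u_T,u_Z)$ be a positive vector, where $Z=E(M)-T$, and let $v\in\R^T$. Then $t\mapsto h(tu+v)$ has at most as many positive roots as $t\mapsto q(tu_T+v)$. The same holds for negative roots.
\end{lemma}

\begin{proof}
Let $d=r(M)$ and $m=r(T)$. Write $h=\sum_{j=0}^mh_j$, where $h_j$ is homogeneous of degree $j$ in $x$ and of degree $d-j$ in $z$. Then $h_m=q(x)g(z)$ for some $g$. For $0\leq\varepsilon\leq1$, define
\[
\psi_{\varepsilon,v}(t)=\sum_{j=0}^m(\varepsilon t)^{m-j}\,h_j(tu_T+v,\,u_Z).
\]
We have $\psi_{0,v}(t)=g(u_Z)\,q(tu_T+v)$, and for $\varepsilon>0$ we have
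\[
h(tu_T+v,\,\varepsilon tu_Z)=(\varepsilon t)^{d-m}\psi_{\varepsilon,v}(t).
\]
Hence every $\psi_{\varepsilon,v}$ has only real roots, and the non-zero roots of $h(tu+v)$ are those of $\psi_{1,v}$. The coefficient of $t^m$ in $\psi_{\varepsilon,v}$ is $\sum_j\varepsilon^{m-j}h_j(u)$, which is positive. So $\psi_{\varepsilon,v}$ has degree exactly $m$, and its roots vary continuously with $\varepsilon$ and $v$.

The constant term of $\psi_{\varepsilon,v}$ is $g(u_Z)q(v)$, whatever the value of $\varepsilon$. If $q(v)\neq0$, then no root passes through zero as $\varepsilon$ varies. In this case $\psi_{0,v}$ and $\psi_{1,v}$ have the same number of positive roots, and the same number of negative roots.

Now let $v$ be arbitrary, and suppose that $q(tu_T+v)$ has $n$ positive roots. Replacing $v$ with $v'=v+\delta u_T$ decreases each of its roots by $\delta$. For small $\delta>0$, it follows that $q(v')\neq0$ and that $q(tu_T+v')$ has $n$ positive roots. Thus $\psi_{1,v'}$ has $n$ positive roots. Letting $\delta$ tend to zero shows that $\psi_{1,v}$ has at most $n$. For negative roots, take $\delta<0$.
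\end{proof}

We use Lemma~\ref{lem:roots} in two ways. In both of the following results, the hypothesis involves only $q$, while the conclusion holds for every $h$ that restricts to $q$.

\begin{corollary}\label{cor:shift}
Let $h$ be a stable weighting of $M$ that restricts to $q$ on $T$, and let $w\in\C^T$. If $q(x+w)$ is stable, then so is $h(x+w,z)$.
\end{corollary}

\begin{proof}
Let $b=\im w$, and let $u$ be a positive vector indexed by $E(M)$. For $t>0$, put $x=-\re w+itu_T$. Since $q$ is homogeneous and $q(x+w)\neq0$, we get $q(tu_T+b)\neq0$. By Lemma~\ref{lem:roots}, $h(tu+b)\neq0$ for all $t>0$. By homogeneity, $h$ does not vanish on the line segment from $u$ to $u+b$. So $u+b\in\Lambda(h)$.

If all the coordinates of $(x,z)$ lie in $\HH$, then the imaginary part of $(x+w,z)$ has the form $u+b$ with $u$ positive. The result follows from Theorem~\ref{thm:garding}.
\end{proof}

\begin{corollary}\label{cor:affine}
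Let $h$ be a stable weighting of $M$ that restricts to $q$ on $T$, and let $v\in\R^T$. If $q(x)+s\,q(x+v)$ is stable as a polynomial in $x$ and $s$, then $h$ is affine in the direction $v$. That is, for all $\theta$,
\[
h(x+\theta v,z)=(1-\theta)\,h(x,z)+\theta\,h(x+v,z).
\]
\end{corollary}

\begin{proof}
Let $u$ be a positive vector indexed by $E(M)$, let $m=r(T)$, and put
\[
\rho(t)=\frac{q(tu_T+v)}{t^m\,q(u_T)}.
\]
Setting $x=tu_T$ shows that $1+s\rho(t)\neq0$ for all $s,t\in\HH$. Since $-1/s$ ranges over $\HH$, we have $\im\rho(t)\leq0$ for all $t\in\HH$. If $\rho$ had a pole of order at least two at $0$, it would take values in $\HH$ at some points of $\HH$ near $0$. So its pole has order at most one, which means that $q(tu_T+v)$ has at most one non-zero root.

By Lemma~\ref{lem:roots}, the polynomial $h(tu+v)$, which has degree $r(M)$, also has at most one non-zero root. By homogeneity, $\theta\mapsto h(u+\theta v)$ has degree at most one. Thus the second derivative of $h$ in the direction $v$ vanishes at every positive vector $u$, and so it vanishes identically.
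\end{proof}

\section{Eliminating elements}\label{sec:eliminate}

We need the following well-known properties of the generalized parallel connection; see \cite{Bry75} or \cite[Section 11.4]{oxley11}.

\begin{lemma}\label{lem:gpc}
Suppose that $N$ and $M$ can be glued along $T$, and let $P=P_T(N,M)$.
\begin{enumerate}[\upshape(i)]
\item $P|E(N)=N$, $P|E(M)=M$, and $r(P)=r(N)+r(M)-r(T)$.
\item If $e\in E(N)-T$, then $P\del e=P_T(N\del e,M)$. If also $e\notin\cl_N(T)$, then $P\con e=P_T(N\con e,M)$.
\item If $e\in E(M)-T$, then $P\del e=P_T(N,M\del e)$. If also $e\notin\cl_M(T)$, then $P\con e=P_T(N,M\con e)$.
\end{enumerate}
\end{lemma}

In (ii), the set $T$ is still modular in $N\del e$ and in $N\con e$, as one sees by applying \eqref{eq:modular} to $X$ and to $X\cup e$, respectively. It follows from (i) and (ii) that an element of $E(N)-T$ is a loop or coloop of $P$ exactly when it is a loop or coloop, respectively, of $N$.

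The next theorem is the core of the paper. The induction relies on the fact that one substitution $\varphi$ works for all $M$ at once.

\begin{theorem}\label{thm:eliminate}
Let $T$ be modular in $N$. Let $f$ be a stable weighting of $N$ whose part of highest degree in $x$ is $q(x)g(y)$, as in Lemma~\ref{lem:restrict}. There is a vector $\varphi(y)=(\varphi_p(y))_{p\in T}$, such that each $g\varphi_p$ is a real polynomial, with the following properties.
\begin{enumerate}[\upshape(i)]
\item $f(x,y)=g(y)\,q(x+\varphi(y))$.
\item Suppose that $N$ and $M$ can be glued along $T$, and that $h$ is a stable weighting of $M$ that restricts to $q$ on $T$. Then
\[
f*h:=g(y)\,h(x+\varphi(y),z)
\]
is a polynomial with non-negative coefficients, and its monomials are exactly those of the basis polynomial of $P_T(N,M)$.
\item If $f=b_N$, $q=b_{N|T}$, and $h=b_M$, then $f*h=b_{P_T(N,M)}$.
\end{enumerate}
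\end{theorem}

\begin{proof}
Observe that (i) says $f*q=f$, where $q$ is regarded as a weighting of $M=N|T$. Put $P=P_T(N,M)$. We use induction on $|E(N)-T|$. If $E(N)=T$, then $g$ is a positive constant, which is $1$ in the situation of (iii), and $P=M$. We take $\varphi=0$.

Otherwise choose $e\in E(N)-T$, and write
\[
f=f^{0}+y_ef^{1},\qquad g=g^{0}+y_eg^{1},
\]
where $f^0$, $f^1$, $g^0$, and $g^1$ do not involve $y_e$.

\smallskip
\noindent\textbf{Case I.} Suppose that $e$ is a loop of $N$. Then $f=f^0$ and $g=g^0$, and $e$ is a loop of $P$. We use the vector $\varphi$ obtained from $N\del e$ and $f^0$.

\smallskip
\noindent\textbf{Case II.} Suppose that $e$ is a coloop of $N$. Then $f=y_ef^1$ and $g=y_eg^1$, and $e$ is a coloop of $P$. We use the vector $\varphi$ obtained from $N\con e$ and $f^1$. Then $f*h=y_e(f^1*h)$, as required.

\smallskip
\noindent\textbf{Case III.} Suppose that $e\in\cl_N(T)$, and that $e$ is not a loop. By \eqref{eq:modular}, $e$ is parallel to some $p\in T$. Let $\mathbf{1}_p$ be the unit vector at $p$. By Lemma~\ref{lem:restrict}(ii), $f$ is obtained from $f^0$ by replacing $x$ with $x+cy_e\mathbf{1}_p$. Here $c>0$, and $c=1$ if $f=b_N$. Hence the part of $f^0$ of highest degree in $x$ is also $qg$. Let $\varphi^0$ be obtained from $N\del e$ and $f^0$, and put
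\[
\varphi=\varphi^0+cy_e\mathbf{1}_p.
\]
Then $f*h$ is obtained from $f^0*h$ by replacing $x_p$ with $x_p+cy_e$. Since $P$ is obtained from $P\del e$ by adding $e$ in parallel to $p$, all three statements follow.

\smallskip
\noindent\textbf{Case IV.} Suppose that $e\notin\cl_N(T)$, and that $e$ is not a coloop of $N$. Then $e$ is neither a loop nor a coloop in any of $N$, $N\con T$, and $P$. So $f^0$ and $f^1$ are stable weightings of $N\del e$ and $N\con e$. Their parts of highest degree in $x$ are $qg^0$ and $qg^1$. Let $\varphi^0$ and $\varphi^1$ be the vectors that the induction provides for them, and put
\begin{equation}\label{eq:recursion}
\varphi=\frac{g^0\varphi^0+y_eg^1\varphi^1}{g}.
\end{equation}

\begin{claim}\label{claim:delcon}
For every $h$ as in {\upshape(ii)}, we have $f*h=f^0*h+y_e\,(f^1*h)$.
\end{claim}

\begin{proof}
Give positive values to all the $y$-variables other than $y_e$. Then $g^0$ and $g^1$ become positive numbers, and $\varphi^0$ and $\varphi^1$ become real vectors. Let $v=\varphi^1-\varphi^0$. By statement (i) for $f^0$ and $f^1$, the polynomial $f$ becomes
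\[
g^0\,q(x+\varphi^0)+y_e\,g^1\,q(x+\varphi^1).
\]
This is non-zero, so it is stable in $x$ and $y_e$. After translating $x$ and scaling $y_e$, we find that $q(x)+s\,q(x+v)$ is stable. By Corollary~\ref{cor:affine}, $h$ is affine in the direction $v$.

Now give $y_e$ a positive value too, and let $\theta=y_eg^1/g$. Then $1-\theta=g^0/g$ and $\varphi=\varphi^0+\theta v$. Therefore
\[
g\,h(x+\varphi,z)=g^0\,h(x+\varphi^0,z)+y_e\,g^1\,h(x+\varphi^1,z).
\]
Both sides are rational functions, and they agree whenever $y$ is positive. So they are equal.
\end{proof}

Taking $h=q$ in Claim~\ref{claim:delcon} gives $f*q=f^0+y_ef^1=f$, which is (i). By Lemma~\ref{lem:gpc}(ii), we have
\[
b_P=b_{P\del e}+y_e\,b_{P\con e}=b_{P_T(N\del e,M)}+y_e\,b_{P_T(N\con e,M)}.
\]
So (ii) and (iii) follow from the claim and the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:stable}
In the situation of Theorem~\ref{thm:eliminate}{\upshape(ii)}, the polynomial $f*h$ is a stable weighting of $P_T(N,M)$.
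\end{corollary}

\begin{proof}
Only stability remains to be checked. Fix values in $\HH$ for the $y$-variables. Since $g$ is stable, $g(y)\neq0$, and so $w=\varphi(y)$ is a well-defined vector in $\C^T$. By Theorem~\ref{thm:eliminate}(i), $q(x+w)=f(x,y)/g(y)$ is stable in $x$. By Corollary~\ref{cor:shift}, $h(x+w,z)$ is stable in $x$ and $z$. Thus $f*h$ does not vanish when all its variables lie in $\HH$.
\end{proof}

\section{Particular matroids}\label{sec:examples}

We recall the definition of the segment-cosegment exchange from \cite{OSV00}; see also \cite[Section 11.5]{oxley11}. For $k\geq3$, the matroid $\Theta_k$ has ground set $A\cup B$, where $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_k\}$. Its bases are:
\begin{itemize}
\item the set $B$;
\item the sets $(B-b_j)\cup a_i$ with $i\neq j$;
\item the sets $(B-B')\cup A'$, where $A'\subseteq A$, $B'\subseteq B$, and $|A'|=|B'|=2$.
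\end{itemize}
The set $A$ is a modular line of $\Theta_k$, and $\Theta_3\cong M(K_4)$.

If $A$ is coindependent in $M$ and $M|A\cong U_{2,k}$, then $\Delta_A(M)$ is $P_A(\Theta_k,M)\del A$, with each $b_i$ renamed $a_i$. The set $A$ is again a coindependent $k$-point segment in $(\Delta_A(M))^*$, and
\begin{equation}\label{eq:inverse}
\Delta_A\bigl((\Delta_A(M))^*\bigr)\cong M^*.
\end{equation}

The proof of the next lemma uses the classical inversion of the tube over a Lorentz cone.

\begin{lemma}\label{lem:theta}
Let $q$ be a stable weighting of $U_{2,k}$ on $A$. Then $\Theta_k$ has a stable weighting that restricts to $q$ on $A$. If $q$ is the basis polynomial of $U_{2,k}$, then this weighting can be taken to be $b_{\Theta_k}$.
\end{lemma}

\begin{proof}
Write $q=\sum_{i<j}c_{ij}x_ix_j$, and put $c_{ji}=c_{ij}$. Let $\beta(x,u)=\sum_{i\neq j}c_{ij}x_iu_j$, so that $q(x+u)=q(x)+\beta(x,u)+q(u)$. With $u_j=1/y_j$, define
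\[
f(x,y)=y_1\cdots y_k\,\bigl(q(x)q(u)+\beta(x,u)+1\bigr).
\]
The monomials of $f$ correspond to the bases of $\Theta_k$. Its coefficients are positive, and they all equal $1$ if every $c_{ij}$ does. Its part of highest degree in $x$ is $q(x)$ times a polynomial in $y$. So we only need to prove that $f$ is stable.

Let $y\in\HH^k$. Then $u=a-ib$, where $a$ is real and $b$ is positive, so $q(u)\neq0$. Put $w=u/q(u)$. Then
\[
f(x,y)=y_1\cdots y_k\;q(u)\;q(x+w).
\]
By Theorem~\ref{thm:garding}, it suffices to show that $\im w\in\Lambda(q)$.

We have $q(u)=\mu-i\nu$, where $\mu=q(a)-q(b)$ and $\nu=\beta(a,b)$. Hence
\[
\im w=\frac{\nu a-\mu b}{\mu^2+\nu^2},
\]
and
\[
q(\nu a-\mu b)=\nu^2q(a)-\mu\nu^2+\mu^2q(b)=(\mu^2+\nu^2)\,q(b)>0.
\]
So $q(\im w)\neq0$ for every real $a$. When $a=0$, the vector $\im w=b/q(b)$ is positive. By continuity, $\im w\in\Lambda(q)$ for every $a$.
\end{proof}

Our first example shows that Theorem~\ref{thm:main} fails for the free amalgam along a triangle that is modular in neither matroid. Both $\AG(2,3)$ and $U_{2,4}$ have the half-plane property, by Theorem~\ref{thm:COSW}. Their free amalgam along a triangle is the matroid in the next result.

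\begin{prop}\label{prop:sharp}
Let $M$ be obtained from $\AG(2,3)$ by adding a point $e$ freely on a line $T$. Then $M$ does not have the half-plane property.
\end{prop}

\begin{proof}
In $b_M$, substitute $t$ for the three variables of $T$, substitute $t+\frac12$ for $x_e$, and substitute $1$ for the other six variables. We sort the bases by the number of elements they have in $T\cup e$.

Any two elements of $T\cup e$ form a basis with any one of the six other points. These bases contribute $6\bigl(3t^2+3t(t+\frac12)\bigr)$. Of the $15$ pairs among the six points, $12$ form a basis with a given element of $T$, and all form a basis with $e$. These bases contribute $36t+15(t+\frac12)$. Finally, the six points contain two lines, so they contain $18$ bases.

The total is $36t^2+60t+\frac{51}{2}$, whose discriminant is $-72$. This polynomial has non-real roots, so $b_M$ is not stable.
\end{proof}

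Our second example shows that Theorem~\ref{thm:main} has no analogue for the weaker Rayleigh property. Choe and Wagner \cite{CW06} proved that a binary matroid is Rayleigh if and only if it has no $S_8$-minor. Thus $M(K_4)$ and $F_7$ are Rayleigh. But if $T$ is a triangle, then deleting two elements of $T$ from $P_T(M(K_4),F_7)$ leaves $S_8$.

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Suppose that $N$ and $M$ have the half-plane property. The parts of $b_N$ and $b_M$ of highest degree in $x$ are $b_{N|T}\,b_{N\con T}$ and $b_{N|T}\,b_{M\con T}$. So both polynomials restrict to $b_{N|T}$ on $T$. By Theorem~\ref{thm:eliminate}(iii) and Corollary~\ref{cor:stable}, the basis polynomial of $P_T(N,M)$ is stable. The converse and the statement about $k$-sums hold because the half-plane property is closed under deletion.
\end{proof}

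\begin{proof}[Proof of Theorem {\rm\ref{thm:schur}}]
By Theorem~\ref{thm:eliminate}(iii), it suffices to identify the vector $\varphi$ constructed there, when $f=b_N$ and $g=b_{N\con T}$. Let $n_p(N)$ be the sum $\sum_Iy^I$ in the statement of Theorem~\ref{thm:schur}. We show that $g\varphi_p=n_p(N)$ by following the same induction.

Both sides are zero if $E(N)=T$. In Case~I, no set $I$ contains $e$, so $n_p(N)=n_p(N\del e)$. In Case~II, every set $I$ contains $e$, so $n_p(N)=y_e\,n_p(N\con e)$.

In Case~III, the sets $I$ that contain $e$ have the form $J\cup e$, where $J$ is a basis of $N\con T$. Since $N|T$ is simple, \eqref{eq:modular} shows that $J\cup e$ spans exactly one element of $T$, namely the one parallel to $e$. So $n_p(N)=n_p(N\del e)+y_eg$ if $p$ is that element, and $n_p(N)=n_p(N\del e)$ otherwise.

In Case~IV, we have $n_p(N)=n_p(N\del e)+y_e\,n_p(N\con e)$, which agrees with \eqref{eq:recursion}. Thus $n_p(N)$ and $g\varphi_p$ satisfy the same recursion in all four cases.
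\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:weak}}]
The first statement follows from Corollary~\ref{cor:stable}. Now let $T$ be a triangle. Any stable weighting of $N$ or $M$ restricts on $T$ to a polynomial
\[
c_3x_1x_2+c_2x_1x_3+c_1x_2x_3
\]
with positive coefficients. Replacing each $x_i$ with $c_ix_i$ preserves stability, and turns this polynomial into a multiple of $x_1x_2+x_1x_3+x_2x_3$. So the two weightings can be chosen to have the same restriction. The converse holds because $N$ and $M$ are restrictions of $P_T(N,M)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:exchange}}]
Suppose that $M\in\mathcal{C}$ and $M|A\cong U_{2,k}$. By Lemma~\ref{lem:theta}, together with Theorem~\ref{thm:main} or Theorem~\ref{thm:weak}, we have $P_A(\Theta_k,M)\in\mathcal{C}$. Note that this does not require $A$ to be coindependent. When $A$ is coindependent, we deduce that $\Delta_A(M)\in\mathcal{C}$. The converse follows from \eqref{eq:inverse}, since $\mathcal{C}$ is closed under duality. This proves (i).

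For (ii), observe that $\mathcal{C}$ is closed under direct sums and parallel connections. These are the cases $|T|\leq1$ of Theorems~\ref{thm:main} and~\ref{thm:weak}. Hence $\mathcal{C}$ is closed under $2$-sums and parallel extensions, and the excluded minor $M$ is $3$-connected. Every matroid with at most four elements is built from uniform matroids by these operations. So $|E(M)|\geq5$, and it follows that $T$ is coindependent.

Write $T=\{a_1,a_2,a_3\}$. Let $P=P_T(\Theta_3,M)$ and $M'=P\del T$, so that $M'\cong\Delta_T(M)$ and $r(P)=r(M)+1$. By (i), $M'\notin\mathcal{C}$. We must show that $M'\del e$ and $M'\con e$ lie in $\mathcal{C}$ for every element $e$ of $M'$.

We will use the following standard fact twice. Suppose that a matroid of rank $n$ is the union of two restrictions that meet in a single non-loop element, and whose ranks sum to $n+1$. Then it is their parallel connection \cite[Section 7.1]{oxley11}.

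First let $e\in E(M)-T$. By Lemma~\ref{lem:gpc}(iii) and the first paragraph, $P\del e=P_T(\Theta_3,M\del e)$ lies in $\mathcal{C}$. In the same way, $P\con e\in\mathcal{C}$ if $e\notin\cl_M(T)$. So assume that $e\in\cl_M(T)$. As $M$ is simple, $M|(T\cup e)\cong U_{2,4}$, and therefore
\[
Q=P|(E(\Theta_3)\cup e)=P_T(\Theta_3,M|(T\cup e))
\]
lies in $\mathcal{C}$. The matroid $P\con e$ has rank $r(M)$. It is the union of its restrictions $Q\con e$ and $M\con e$, which have ranks $2$ and $r(M)-1$. They meet in $T$, whose elements are parallel in $P\con e$. Thus, up to parallel elements, $P\con e$ is a parallel connection of $Q\con e$ and $M\con e$. Hence $P\con e\in\mathcal{C}$. In all cases, both $M'\del e$ and $M'\con e$ are minors of members of $\mathcal{C}$.

By symmetry, it remains to consider $e=b_1$. The matroid $P\con b_1$ is obtained from $M$ by adding $b_2$ in parallel to $a_3$, and $b_3$ in parallel to $a_2$. So $M'\con b_1\cong M\del a_1$, which lies in $\mathcal{C}$. Finally, $P\del b_1$ is the parallel connection of $M$ and the triangle $\{a_1,b_2,b_3\}$. So $M'\del b_1$ is a minor of the parallel connection of $M\del a_2$ and $U_{2,3}$, and it also lies in $\mathcal{C}$.
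\end{proof}

For the weak half-plane property, Theorem~\ref{thm:weak} requires the two weightings to agree on $T$. We have shown that this can be arranged when $T$ is a triangle, and when $N=\Theta_k$ and $T=A$. We have not determined whether the requirement can be removed for every modular set $T$.

\end{document}
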